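\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Definition}[equation]{Definition}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ad}{\mathbb{A}}
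\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On cuspidal Eisenstein series for Kac-Moody groups: length function and entirety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Eisenstein series on a symmetrizable Kac-Moody group over a global field that are induced from a cusp form on a finite-dimensional Levi subgroup. Carbone, Lee, and Liu asked for which parabolic subgroups these series are entire. We prove that the series converges absolutely for every spectral parameter as soon as the Levi subgroup is maximal among the finite-dimensional standard Levi subgroups. For unramified data, this condition is also necessary for such convergence. In particular, in an infinite-dimensional Kac-Moody group, every maximal parabolic subgroup with finite-dimensional Levi factor gives entire series. Over a function field these series are finite sums. The main step is a lower bound for the indefinite norm of the Iwasawa component along an orbit of the rational points. We obtain it from the length function that Muthiah introduced to study the double affine Bruhat order.
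\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a symmetrizable Kac-Moody group with Dynkin diagram $I$, let $F$ be a global field, and let $\Ad$ be its ring of adeles. Let $J \subset I$ be a subdiagram of finite type, and let $\bP = \bM\bN$ be the corresponding parabolic subgroup, so that $\bM$ is a finite-dimensional reductive group. The Iwasawa decomposition gives a map $H$ from $\bG(\Ad)$ to the real span $\fa$ of the coweights. Let $\phi$ be a function on $\bG(\Ad)$ induced from a cusp form on $\bM$, and let $\lambda$ be a complex weight that vanishes on the coroots of $\bM$. The \emph{cuspidal Eisenstein series} is
\begin{align}\label{eq:series}
E(\phi,\lambda,g) = \sum_{\gamma \in \bP(F) \backslash \bG(F)} \phi(\gamma g)\, e^{\pair{\lambda}{H(\gamma g)}}.
\end{align}

When $\bG$ is finite-dimensional, this series converges for $\re \lambda$ in a translate of a cone. Langlands continued it meromorphically, and the continuation generally has poles (see \cite{mw}).

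When $\bG$ is infinite-dimensional, one takes $H(g)$ in the interior $\cT^\circ$ of the Tits cone, and a new phenomenon appears. For loop groups, Garland \cite{garland} proved convergence in a half-plane. Braverman and Kazhdan \cite{bk} announced that over a function field the series is a finite sum. Garland, Miller, and Patnaik \cite{gmp} proved that over $\QQ$ it converges for \emph{all} $\lambda$, when $J$ is the complement of the affine node. Carbone, Lee, and Liu proved entirety for symmetric hyperbolic groups of rank two \cite{cll1}, and then for maximal parabolic subgroups that satisfy an additional condition on the root system \cite{cll2}. In the introduction of \cite{cll2} they ask for which parabolic subgroups the cuspidal Eisenstein series are entire.

\subsection{Entirety}

We say that $J$ is \emph{maximal of finite type} if $J$ is of finite type and $J \cup \{i\}$ is of infinite type for every $i \notin J$. Our main result is the following. The functions $\phi$ that we allow are called cuspidal sections (Definition \ref{def:section}), and they may be ramified.

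\begin{Theorem}\label{thm:main}
Let $J$ be maximal of finite type, let $\phi$ be a cuspidal section, and let $\Omega \subset \cT^\circ$ be compact.
\begin{enumerate}
\item If $H(g) \in \Omega$, then \eqref{eq:series} converges absolutely for every $\lambda$ and defines an entire function of $\lambda$. There is a constant $C$, independent of $g$ and $\lambda$, such that
\begin{align}\label{eq:growth}
|E(\phi,\lambda,g)| \leq C \exp\left( C\, |\re \lambda| \log^2 (2 + |\re \lambda|) \right).
\end{align}
\item If $F$ is a function field, then the number of nonzero terms in \eqref{eq:series} is finite, and is bounded for $H(g) \in \Omega$.
\item If $\phi \neq 0$, then for every $\lambda$ there is $g$ with $H(g) \in \cT^\circ$ and $E(\phi,\lambda,g) \neq 0$.
\end{enumerate}
\end{Theorem}

The series considered in \cite{cll2} are attached to maximal parabolic subgroups with finite-dimensional Levi factor. For these the hypothesis is automatic, so the question of Carbone, Lee, and Liu has a uniform answer.

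\begin{Corollary}
If $\bG$ is infinite-dimensional, then the cuspidal Eisenstein series attached to every maximal parabolic subgroup with finite-dimensional Levi factor are entire.
\end{Corollary}

This covers all maximal parabolic subgroups of all affine groups, twisted or not. It also covers, for example, the series on $E_{10}$ and $E_{11}$ induced from Levi subgroups of type $A_9$ and $A_{10}$. For the remaining parabolic subgroups we prove that the conclusion fails.

\begin{Theorem}\label{thm:converse}
Suppose $J \cup \{i\}$ is of finite type for some $i \notin J$, and let $\phi \neq 0$ be an unramified cuspidal section. Then there is $g$ with $H(g) \in \cT^\circ$ such that the terms of \eqref{eq:series} are unbounded whenever $\re \pair{\lambda}{\alpha_i^\vee} < 0$.
\end{Theorem}

\subsection{The length function}

In \cite[Section 4]{muthiah}, Muthiah attaches to a coweight $x$ in the Tits cone the length
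\begin{align}
\ell(x) = \max_{w \in W} 2 \pair{w\rho}{x}.
\end{align}
He uses it to prove that the Bruhat preorder of Braverman, Kazhdan, and Patnaik \cite{bkp} is a partial order. His idea is that the sign of a single root decides in which direction a reflection moves this quantity, so that one number controls chains of reflections of arbitrary length. We apply this idea to the points $H(\gamma g)$. The space $\fa$ carries a Weyl-invariant form $(\cdot,\cdot)$, which is indefinite in the cases of interest.

\begin{Theorem}\label{thm:norm-intro}
Suppose $H(g)$ lies in the Tits cone. Then $(H(\gamma g), H(\gamma g))$ is bounded below as $\gamma$ runs over $\bG(F)$. If $H(g)$ is dominant, then the minimum is attained at $\gamma = 1$.
\end{Theorem}

The lower bound depends on the excess $\ell(H(g)) - 2\pair{\rho}{H(g)}$. When $J$ is maximal of finite type, the form is nonpositive in all the directions in which the central part of $H(\gamma g)$ can escape. So the semisimple part must escape too, and $\gamma g$ is pushed into the cusp of $\bM$, where $\phi$ is extremely small.

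\subsection{Towards the remaining parabolic subgroups}

Theorems \ref{thm:main} and \ref{thm:converse} determine, for unramified data, exactly when the series converges for all $\lambda$. Theorem \ref{thm:converse} concerns the series itself. We prove nothing about its analytic continuation when $J$ is not maximal of finite type, and we do not treat infinite-dimensional Levi subgroups.

\subsection{The work of Garland, Miller, Patnaik and of Carbone, Lee, Liu}

The outline of our proof comes from \cite{gmp}: compare the two parts of $H(\gamma g)$, and then use the exponential decay of cusp forms. Theorem \ref{thm:instability} extends the comparison made there for one parabolic subgroup of a loop group. The decay theorem is due to Bernstein (see \cite{ko} and \cite[Appendix]{gmp}).

The arguments of \cite{gmp,cll2} end with a reduction to convergence in the Godement range. For general $\bG$, Carbone, Garland, Lee, Liu, and Miller \cite{cgllm} prove this convergence almost everywhere, and they prove it everywhere under a condition that excludes $E_{10}$ and $E_{11}$. Lee, Liu, and Oliver \cite{llo} prove it everywhere over function fields. We do not use these results. The decay is fast enough that a rough count of rational points suffices.

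\section{Preliminaries}

Throughout, $C$, $c$, and $\eps$ are positive constants that may change from line to line. Unless we say otherwise, they depend only on $\bG$, $F$, $\phi$, and the compact set $\Omega$.

\subsection{Kac-Moody root data}

Our reference for this subsection is \cite[Chapters 2--5]{kac}. Fix a symmetrizable generalized Cartan matrix indexed by $I$. Fix a lattice $Y$ with linearly independent simple coroots $\alpha_i^\vee \in Y$ and linearly independent simple roots $\alpha_i \in \operatorname{Hom}(Y,\ZZ)$ that realize this matrix. Put $\fa = Y \otimes \RR$. We write $|\cdot|$ for a fixed norm on $\fa$ and for the dual norm. We write $x \leq y$ if $y - x$ is a nonnegative real combination of simple coroots.

Let $W$ be the Weyl group, and let $\Delta_+$ be the set of positive real roots. For $w \in W$, put $\Inv(w) = \{ \beta \in \Delta_+ \mid w\beta < 0\}$. If $\beta \in \Inv(w)$, then $w s_\beta$ has smaller Coxeter length than $w$.

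Choose $\Lambda_i \in \fa^*$ with $\pair{\Lambda_i}{\alpha_j^\vee} = \delta_{ij}$, and put $\rho = \sum \Lambda_i$. Choose $\rho^\vee \in \fa$ with $\pair{\alpha_i}{\rho^\vee} = 1$ for all $i$. The heights of a root and of a coroot are $\hgt \beta = \pair{\beta}{\rho^\vee}$ and $\hgt \beta^\vee = \pair{\rho}{\beta^\vee}$. We have
\begin{align}\label{eq:rho}
\rho - w^{-1}\rho = \sum_{\beta \in \Inv(w)} \beta, \qquad \rho^\vee - w^{-1}\rho^\vee = \sum_{\beta \in \Inv(w)} \beta^\vee .
\end{align}

\subsubsection{The invariant form}
There is a $W$-invariant symmetric bilinear form on $\fa$ such that, for every real root $\beta$, the functional $(\beta^\vee, \cdot)$ is a positive multiple of $\beta$. Only finitely many multiples occur, and $\hgt\beta / \hgt \beta^\vee$ is bounded above and below by positive constants.

A subset $J \subset I$ is of finite type if and only if the form is positive definite on $\fa^J = \sum_{j \in J} \RR \alpha_j^\vee$. In that case the group $W_J$ generated by the $s_j$ with $j \in J$ is finite, and we have an orthogonal decomposition
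\begin{align}
\fa = \fa^J \oplus \fa_J, \qquad \fa_J = \bigcap_{j \in J} \ker \alpha_j .
\end{align}
We write $x = x^J + x_J$ accordingly. The component $x_J$ is the average of the $W_J$-orbit of $x$.

\subsubsection{The Tits cone}
Let $\cC = \{ x \in \fa \mid \pair{\alpha_i}{x} \geq 0 \text{ for all } i\}$ be the dominant cone, and let $\cT = W\cC$ be the Tits cone. It is convex, and it consists of the points at which only finitely many $\beta \in \Delta_+$ are negative. Each $x \in \cT$ has a unique dominant translate $x^+$, and $wx \leq x^+$ for all $w \in W$. A point $x \in \cC$ lies in the interior $\cT^\circ$ if and only if $\{ i \mid \pair{\alpha_i}{x} = 0\}$ is of finite type.

\begin{Lemma}\label{lem:compact}
Let $\Omega \subset \cT^\circ$ be compact. There is a finite set $S \subset \Delta_+$ such that every $x \in \Omega + \cC$ satisfies
\begin{align}
\pair{\beta}{x} \geq c \hgt \beta \ \text{ for } \beta \in \Delta_+ \setminus S, \qquad \pair{\beta}{x} \geq -C \ \text{ for } \beta \in S.
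\end{align}
Moreover, $\{x^+ \mid x \in \Omega\}$ is contained in a compact subset of $\cC \cap \cT^\circ$.
\end{Lemma}

\begin{proof}
For small $c$, the set $\Omega - c\rho^\vee$ is a compact subset of $\cT^\circ$. So it lies in the convex hull of finitely many points of $\cT$. Let $S$ consist of the $\beta \in \Delta_+$ that are negative at one of these points. The inequalities then hold on $\Omega$, and they persist after adding an element of $\cC$.

The shortest $w$ with $wx = x^+$ has $\Inv(w) = \{\beta \in \Delta_+ \mid \pair{\beta}{x} < 0\} \subset S$. Only finitely many $w$ have this property, which gives the last claim.
\end{proof}

\subsection{Kac-Moody groups}

Let $\bG$ be the group functor of Tits \cite{tits} attached to the root datum, with torus $\bT$ and Borel subgroup $\bB = \bT\bU$. For $i \in I$ there is a homomorphism $\varphi_i : \mathbf{SL}_2 \to \bG$, and we put
\begin{align}
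u_i(\xi) = \varphi_i \begin{pmatrix} 1 & \xi \\ 0 & 1 \end{pmatrix}, \qquad \bar s_i = \varphi_i \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}.
\end{align}
Over a field we have the Bruhat decomposition. If $w = s_{i_1} \cdots s_{i_r}$ is a reduced word, then the elements
\begin{align}\label{eq:cell-reps}
\bar s_{i_1} u_{i_1}(\xi_1) \cdots \bar s_{i_r} u_{i_r}(\xi_r), \qquad \xi_1, \ldots, \xi_r \in F,
\end{align}
represent the cosets in $\bB(F) \backslash \bB(F) w \bB(F)$.

If $J$ is of finite type, then the standard parabolic subgroup of type $J$ is a semi-direct product $\bP_J = \bM_J \bN_J$. Here $\bN_J \subset \bU$, and $\bM_J$ is the split reductive group with torus $\bT$ and simple roots $\alpha_j$ for $j \in J$ (see \cite{remy}). We drop the subscript when $J$ is understood.

\subsection{Taking adelic points}

Let $v$ be a place of $F$, with normalized absolute value $|\cdot|_v$. Let $K_v \subset \bG(F_v)$ be generated by the maximal compact subgroup of $\bT(F_v)$ and the images under the $\varphi_i$ of $\mathrm{SL}_2(\cO_v)$, $\mathrm{SO}(2)$, or $\mathrm{SU}(2)$, according to the type of $v$. We have the Iwasawa decomposition
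\begin{align}
\bG(F_v) = \bU(F_v) \bT(F_v) K_v .
\end{align}
There is a well-defined map $H_v : \bG(F_v) \to \fa$ with $\pair{\chi}{H_v(utk)} = \log |\chi(t)|_v$ for all characters $\chi$ of $\bT$. Indeed, the decomposition follows from the case of $\mathbf{SL}_2$ by induction on Bruhat cells, and $H_v$ can be read off from $K_v$-invariant norms on integrable highest weight modules (see \cite{gmp,cgllm,llo}).

Let $\bG(\Ad)$ be the restricted product of the $\bG(F_v)$ with respect to the $K_v$. Put $K = \prod_v K_v$ and $H = \sum_v H_v$. The map $H$ is right $K$-invariant, and it is left invariant under $\bU(\Ad)$ and $\bB(F)$. For $J$ of finite type we have $\bG(\Ad) = \bN(\Ad) \bM(\Ad) K$ and $H(nmk) = H(m)$. The restriction of $H$ to $\bM(\Ad)$ is the usual one.

\begin{Remark}
The papers \cite{gmp,cll2} use groups completed along $\bU$. Completion does not change the index set of \eqref{eq:series}, and the facts above remain true. Our proofs apply to the completed groups without change.
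\end{Remark}

\subsection{Cusp forms}

Fix $J$ of finite type. By a cusp form we mean a cuspidal automorphic form on $\bM(F) \backslash \bM(\Ad)$ in the sense of \cite{mw}, with a unitary central character. Such a form is bounded. A non-unitary twist can be absorbed into $\lambda$, and so can the customary shift by $\rho$.

\begin{Definition}\label{def:section}
A \emph{cuspidal section} is a function $\phi$ on $\bN(\Ad)\bM(F) \backslash \bG(\Ad)$ such that the functions $m \mapsto \phi(mk)$, for $k \in K$, form a bounded subset of a finite-dimensional space of cusp forms with a common central character. It is \emph{unramified} if it is right $K$-invariant.
\end{Definition}

An unramified cusp form $f$ gives the unramified section $\phi(nmk) = f(m)$. If $\lambda \in \fa^*_\CC$ vanishes on $\fa^J$, then the summands of \eqref{eq:series} depend only on the coset $\bP(F)\gamma$.

Reduction theory for $\bM$ gives a constant $c_0$ such that every element of $\bM(\Ad)$ has a left $\bM(F)$-translate $m$ with
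\begin{align}\label{eq:reduced}
\pair{\alpha_j}{H(m)} \geq -c_0 \quad \text{for all } j \in J.
\end{align}
We call an element of $\bG(\Ad)$ \emph{$J$-reduced} if it satisfies \eqref{eq:reduced}. Every coset $\bP(F) g$ contains a $J$-reduced element.

\begin{Proposition}\label{prop:decay}
Let $\phi$ be a cuspidal section. For all $J$-reduced $g$, we have
\begin{align}\label{eq:decay}
|\phi(g)| \leq C \exp\left( - \eps\, e^{\eps |H(g)^J|} \right).
\end{align}
If $F$ is a function field, then $\phi(g) = 0$ for all $J$-reduced $g$ with $|H(g)^J|$ sufficiently large.
\end{Proposition}

For function fields this is Harder's theorem \cite{harder}. For number fields it is Bernstein's theorem. We include a proof in order to cover all number fields and all levels.

\begin{proof}
Let $F$ be a number field of degree $d$, and assume $J \neq \varnothing$. It suffices to bound one cusp form $f$ at $J$-reduced points $m \in \bM(\Ad)$.

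Since $f$ is finite under the maximal compact subgroup and under the center of the enveloping algebra, it is killed by a left-invariant elliptic operator on $\bM(F_\infty)$. The functions $X \mapsto f(m \exp X)$ are therefore uniformly bounded solutions of a single elliptic equation with analytic coefficients near $X=0$. By the estimates that prove analyticity of such solutions \cite[Section 7.5]{hormander}, their derivatives of order $p$ at $X = 0$ are at most $C^{p+1} p!$, uniformly in $m \in \bM(\Ad)$.

After a left translation by $\bT(F)$, write $m = uak$. Here $u \in (\bU \cap \bM)(\Ad)$, the element $a$ lies in the identity component of $\bT(\RR)$ embedded diagonally at the infinite places, and $k$ lies in a fixed compact set. Choose $j \in J$ with $T = \pair{\alpha_j}{H(m)}$ maximal. Let $\beta_1, \ldots, \beta_n$ be the positive roots of $\bM$ that involve $\alpha_j$, in order of nondecreasing height. By \eqref{eq:reduced},
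\begin{align}
|H(m)^J| \leq C(1 + |T|), \qquad \pair{\beta_l}{H(m)} \geq T - C .
\end{align}

Let $\bV_l$ be the product of the root subgroups for $\beta_{l+1}, \ldots, \beta_n$. Let $f_l(m)$ be the mean of $f(u'm)$ over $u' \in \bV_l(F) \backslash \bV_l(\Ad)$. Then $f_n = f$, and $f_0 = 0$ by cuspidality. Each $f_l$ satisfies the same derivative bounds as $f$. The root subgroup $u_{\beta_l}$ commutes with $u$ modulo $\bV_l$, so
\begin{align}
f_l(u_{\beta_l}(\xi)\, m) = f_l\left( m \cdot k^{-1} u_{\beta_l}(\beta_l(a)^{-1} \xi)\, k \right).
\end{align}
This function of $\xi \in F \backslash \Ad$ has mean $f_{l-1}(m)$. It is invariant under a fixed open subgroup of the finite adeles, so it is a function on a fixed compact torus. Its derivatives of order $p$ are at most $C^{p+1} p!\, e^{-pT/d}$.

A function on this torus differs from its mean by at most a constant times the supremum of its first derivatives, and all its derivatives have mean zero. Iterating $p$ times and summing over $l$, we get
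\begin{align}
|f(m)| \leq C^{p+1} p!\, e^{-pT/d} \quad \text{for all } p \geq 1.
\end{align}
For large $T$, take $p = \lfloor e^{T/d}/(eC) \rfloor$. This gives $|f(m)| \leq C e^{-p}$, which implies \eqref{eq:decay}.
\end{proof}

\section{The length function and the norm inequality}

\subsection{The length function}

The following is the length of \cite[Section 4]{muthiah}, extended from coweights to the real Tits cone.

\begin{Definition}
For $x \in \cT$, put $\ell(x) = \max_{w \in W} 2\pair{w\rho}{x} = 2\pair{\rho}{x^+}$.
\end{Definition}

By \eqref{eq:rho}, we have
\begin{align}\label{eq:excess}
\ell(x) - 2\pair{\rho}{x} = 2 \sum_{\beta \in \Delta_+} \max(0, -\pair{\beta}{x}).
\end{align}
This excess vanishes on $\cC$. By Lemma \ref{lem:compact}, it is bounded on $\Omega + \cC$ for each compact $\Omega \subset \cT^\circ$. The goal of this section is the following precise form of Theorem \ref{thm:norm-intro}.

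\begin{Theorem}\label{thm:norm}
Let $g \in \bG(\Ad)$, and suppose $x = H(g)$ lies in $\cT$. For every $\gamma \in \bG(F)$ there is $\eta' \geq 0$ with $2\pair{\rho}{\eta'} \leq \ell(x) - 2\pair{\rho}{x}$ such that
\begin{align}
(H(\gamma g), H(\gamma g)) \geq (x + \eta', x + \eta').
\end{align}
In particular, if $\Omega \subset \cT^\circ$ is compact and $x \in \Omega + \cC$, then
\begin{align}\label{eq:norm}
(H(\gamma g), H(\gamma g)) \geq (x,x) - C.
\end{align}
\end{Theorem}

For fixed $x$, the possible $\eta'$ form a bounded set, and $\eta' = 0$ when $x$ is dominant. So Theorem \ref{thm:norm-intro} follows.

\subsection{Iwasawa components on a Bruhat cell}

We begin with a calculation in rank one.

\begin{Lemma}\label{lem:rank-one}
Let $g \in \bG(\Ad)$ and $i \in I$. For $\xi \in F$, we have
\begin{align}
H(\bar s_i u_i(\xi) g) = s_i H(g) - t(\xi)\, \alpha_i^\vee \quad \text{with } t(\xi) \geq 0.
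\end{align}
For $R \geq 1$, the number of $\xi \in F$ with $t(\xi) \leq R$ is at most $\exp\left( C (R + |\pair{\alpha_i}{H(g)}|) \right)$.
\end{Lemma}

\begin{proof}
Write $g = n\, u_i(y)\, a k$ with $n \in \bN_{\{i\}}(\Ad)$, $y \in \Ad$, $a \in \bT(\Ad)$, and $k \in K$. Put $b = \alpha_i(a)$, so that $\log|b| = \pair{\alpha_i}{H(g)}$. The element $\bar s_i u_i(\xi)$ normalizes $\bN_{\{i\}}(\Ad)$. Moving $a$ to the left and using the Iwasawa decomposition of $\mathbf{SL}_2$, we obtain the formula with
\begin{align}
t(\xi) = \sum_v \log \left\| \left(1, (\xi + y_v)/b_v \right) \right\|_v .
\end{align}
Here $\|\cdot\|_v$ is the standard norm on $F_v^2$, which satisfies $\|(1,z)\|_v \geq \max(1,|z|_v)$. So $t(\xi) \geq 0$.

If $t(\xi) \leq R$ and $t(\xi_0) \leq R$, then the triangle inequality gives
\begin{align}
\prod_v \max\left(1, |(\xi - \xi_0)/b_v|_v\right) \leq C e^{2R}.
\end{align}
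The group of idele classes of norm one is compact. So we can write $b = b_0 b_1$ with $b_0 \in F^\times$ and $\sum_v \bigl| \log |b_1|_v \bigr| \leq C(1 + \bigl|\log|b|\bigr|)$. The logarithmic Weil height of $(\xi - \xi_0)/b_0 \in F$ is then at most $C(R + \bigl|\log|b|\bigr|)$. For $h \geq 1$, the field $F$ has at most $e^{Ch}$ elements of logarithmic height at most $h$. Fixing $\xi_0$ gives the count.
\end{proof}

Now let $w = s_{i_1} \cdots s_{i_r}$ be a reduced word, and let $\gamma$ be the element \eqref{eq:cell-reps}. Put $g_{r+1} = g$ and $g_l = \bar s_{i_l} u_{i_l}(\xi_l)\, g_{l+1}$, so that $g_1 = \gamma g$. By Lemma \ref{lem:rank-one},
\begin{align}\label{eq:step}
H(g_l) = s_{i_l} H(g_{l+1}) - t_l \alpha_{i_l}^\vee \quad \text{with } t_l \geq 0.
\end{align}
The roots $\beta_l = s_{i_1} \cdots s_{i_{l-1}} \alpha_{i_l}$ enumerate $\Inv(w^{-1})$, and the roots $-w^{-1}\beta_l$ enumerate $\Inv(w)$. Iterating \eqref{eq:step} gives the following familiar formula (compare \cite{gmp,cll2}).

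\begin{Lemma}\label{lem:cell}
If $\gamma \in \bB(F) w \bB(F)$, then
\begin{align}\label{eq:cell}
H(\gamma g) = wH(g) - \sum_{l=1}^r t_l \beta_l^\vee = w\left(H(g) + \eta\right),
\end{align}
where $t_l \geq 0$, and $\eta$ is a nonnegative combination of the coroots $\beta^\vee$ with $\beta \in \Inv(w)$.
\end{Lemma}

\subsection{Proving the norm inequality}

The next lemma is the heart of the paper.

\begin{Lemma}\label{lem:key}
Let $x \in \cT$ and $w \in W$. Let $\eta = \sum_{\beta \in \Inv(w)} t_\beta \beta^\vee$ with $t_\beta \geq 0$. Then there is $\eta' \geq 0$ such that
\begin{align}
(x + \eta, x + \eta) \geq (x + \eta', x + \eta') \quad \text{and} \quad 2\pair{\rho}{x + \eta'} \leq \ell(x).
\end{align}
\end{Lemma}

\begin{proof}
Among the elements $\eta' = \sum t'_\beta \beta^\vee$ with $0 \leq t'_\beta \leq t_\beta$, choose one that minimizes $(x+\eta', x+\eta')$. Put $y = x + \eta'$ and $S = \{ \beta \in \Inv(w) \mid t'_\beta > 0\}$. For $\beta \in S$ we are free to decrease $t'_\beta$, so minimality gives $(\beta^\vee, y) \leq 0$. That is,
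\begin{align}\label{eq:sign}
\pair{\beta}{y} \leq 0 \quad \text{for all } \beta \in S.
\end{align}

Consider the elements $\sigma \in W$ with $\pair{\sigma\rho}{y} \geq \pair{\rho}{y}$. The identity is one of them. Choose such a $\sigma$ for which $w\sigma$ has minimal Coxeter length. We claim that $\sigma^{-1}\beta < 0$ for all $\beta \in S$.

Suppose instead that $\beta \in S$ and $\sigma^{-1}\beta > 0$. Then $\pair{\sigma\rho}{\beta^\vee} > 0$, and by \eqref{eq:sign},
\begin{align}
\pair{s_\beta \sigma \rho}{y} = \pair{\sigma\rho}{y} - \pair{\sigma\rho}{\beta^\vee} \pair{\beta}{y} \geq \pair{\sigma\rho}{y}.
\end{align}
So $s_\beta \sigma$ is also among the elements considered. But $w\sigma$ sends the positive root $\sigma^{-1}\beta$ to the negative root $w\beta$. Hence $w s_\beta \sigma = w\sigma s_{\sigma^{-1}\beta}$ is shorter than $w\sigma$. This contradiction proves the claim.

The claim gives $\pair{\sigma\rho}{\eta'} \leq 0$. Therefore
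\begin{align}
2\pair{\rho}{y} \leq 2\pair{\sigma\rho}{y} \leq 2\pair{\sigma\rho}{x} \leq \ell(x),
\end{align}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
By Lemma \ref{lem:cell} and the invariance of the form, $H(\gamma g)$ has the same norm as $x + \eta$. So the first statement is Lemma \ref{lem:key}.

Now let $x \in \Omega + \cC$. By \eqref{eq:excess} and Lemma \ref{lem:compact}, the element $\eta'$ is a combination of simple coroots with bounded nonnegative coefficients, and $(x, \alpha_i^\vee) \geq -C$ for all $i$. Hence $2(x,\eta') + (\eta',\eta') \geq -C$, which gives \eqref{eq:norm}.
\end{proof}

\begin{Remark}
For $x = 0$, Lemma \ref{lem:key} says that the invariant form is nonnegative on the cone spanned by an inversion set. Related results, which separate inversion sets from the imaginary cone, can be found in \cite{dyer,hl}.
\end{Remark}

\section{Entirety}

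In this section $J$ is maximal of finite type, and $\Omega \subset \cT^\circ$ is compact. We assume $J \neq I$, since otherwise the series has a single term.

\subsection{Rational translates go into the cusp}

\begin{Theorem}\label{thm:instability}
If $H(g) \in \Omega$, then for all $\gamma \in \bG(F)$ we have
\begin{align}
|H(\gamma g)| \leq C \left( 1 + |H(\gamma g)^J| \right)^2 .
\end{align}
\end{Theorem}

For $i \notin J$, let $z_i = (\alpha_i^\vee)_J$. The hypothesis on $J$ enters only through the next lemma.

\begin{Lemma}\label{lem:z}
For all $i, i' \notin J$, we have $(z_i, z_{i'}) \leq 0$. For all $x \in \cC \cap \cT^\circ$, we have $(x, z_i) > 0$.
\end{Lemma}

\begin{proof}
The element $z_i$ is the average of the positive coroots in $W_J \alpha_i^\vee$. So it equals $\alpha_i^\vee$ plus a nonnegative combination of the $\alpha_j^\vee$ with $j \in J$. For $i' \neq i$, it follows that $(z_i, z_{i'}) = (z_i, \alpha_{i'}^\vee) \leq 0$. If we had $(z_i,z_i) > 0$, then the form would be positive definite on $\fa^J \oplus \RR z_i = \fa^{J \cup \{i\}}$. This is excluded, because $J \cup \{i\}$ is of infinite type.

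For $x \in \cC$ we have $(x,z_i) \geq 0$. Suppose $x \in \cC \cap \cT^\circ$ and $(x, z_i) = 0$. Then the support of $z_i$ lies in $\{ j \in I \mid \pair{\alpha_j}{x} = 0 \}$, which is of finite type. This forces $(z_i,z_i) > 0$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:master}
Let $x = H(g) \in \Omega + \cC$, let $\gamma \in \bG(F)$, and put $y = H(\gamma g)$. Then $x^+ - y = \sum_{i \in I} d_i \alpha_i^\vee$ with $d_i \geq 0$, and
\begin{align}
y_J &= (x^+)_J - \sum_{i \notin J} d_i z_i, \label{eq:yJ} \\
(y^J, y^J) &\geq 2 \sum_{i \notin J} d_i\, (x^+, z_i) - C. \label{eq:master}
\end{align}
\end{Lemma}

\begin{proof}
By \eqref{eq:cell} we have $y \leq wx \leq x^+$, so $d_i \geq 0$. Projecting to $\fa_J$ gives \eqref{eq:yJ}. By Lemma \ref{lem:z},
\begin{align}
(y_J, y_J) \leq \left( (x^+)_J, (x^+)_J \right) - 2\sum_{i \notin J} d_i\, (x^+, z_i).
\end{align}
The form is positive definite on $\fa^J$. Together with \eqref{eq:norm}, this gives
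\begin{align}
\left( (x^+)_J, (x^+)_J \right) \leq (x^+,x^+) = (x,x) \leq (y,y) + C.
\end{align}
Since $(y,y) = (y^J,y^J) + (y_J,y_J)$, we obtain \eqref{eq:master}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:instability}]
By Lemma \ref{lem:compact}, the point $x^+$ stays in a compact subset of $\cC \cap \cT^\circ$. So $(x^+, z_i) \geq c$ by Lemma \ref{lem:z}. Now \eqref{eq:master} gives $\sum_{i \notin J} d_i \leq C(1 + |y^J|^2)$, and \eqref{eq:yJ} gives the same bound for $|y_J|$.
\end{proof}

\subsection{Counting rational points}

The following count is far from sharp, and it does not involve $J$.

\begin{Proposition}\label{prop:count}
Let $R \geq 1$. Suppose that $H(g) \in \Omega + \cC$ and $|H(g)| \leq R$. Then the number of $\gamma \in \bB(F) \backslash \bG(F)$ with $|H(\gamma g)| \leq R$ is at most $\exp(CR^3)$.
\end{Proposition}

\begin{proof}
Put $x = H(g)$. Represent such a coset by an element \eqref{eq:cell-reps}, and use the notation of \eqref{eq:step}. By \eqref{eq:rho} and \eqref{eq:cell},
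\begin{align}
\sum_{\beta \in \Inv(w)} \pair{\beta}{x} + \sum_{l} t_l \hgt \beta_l^\vee = \pair{\rho}{x - H(\gamma g)} \leq CR .
\end{align}
By Lemma \ref{lem:compact}, we deduce
\begin{align}\label{eq:heights}
\sum_{\beta \in \Inv(w)} \hgt \beta \leq CR, \qquad \sum_l t_l \hgt \beta_l^\vee \leq CR .
\end{align}
In particular, $r \leq CR$ and $t_l \leq CR$. Using \eqref{eq:rho} again, we have
\begin{align}
\sum_l \hgt \beta_l^\vee = \pair{\rho}{\rho^\vee - w\rho^\vee} = \pair{\rho - w^{-1}\rho}{\rho^\vee} \leq CR,
\end{align}
and so $\hgt \beta_l \leq CR$.

Next, \eqref{eq:step} gives $s_{i_1} \cdots s_{i_l} H(g_{l+1}) = wx - \sum_{p > l} t_p \beta_p^\vee$. We pair this with $s_{i_1} \cdots s_{i_l} \alpha_{i_l} = -\beta_l$ and find
\begin{align}
\pair{\alpha_{i_l}}{H(g_{l+1})} = \pair{-w^{-1}\beta_l}{x} + \sum_{p > l} t_p \pair{\beta_l}{\beta_p^\vee}.
\end{align}
We have $-w^{-1}\beta_l \in \Inv(w)$ and $|\pair{\beta_l}{\beta_p^\vee}| \leq C \hgt \beta_l \hgt \beta_p^\vee$. So \eqref{eq:heights} shows that $|\pair{\alpha_{i_l}}{H(g_{l+1})}| \leq CR^2$.

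There are at most $e^{CR}$ words of length at most $CR$. Given the word, choose $\xi_r, \xi_{r-1}, \ldots, \xi_1$ in turn. By Lemma \ref{lem:rank-one}, at each of these at most $CR$ steps there are at most $\exp(CR^2)$ choices compatible with the bounds above.
\end{proof}

\subsection{Proving the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In each coset of $\bP(F) \backslash \bG(F)$, choose a representative $\gamma$ such that $\gamma g$ is $J$-reduced. These representatives lie in distinct cosets of $\bB(F)$. For an integer $R \geq 1$, let $\Gamma_R$ be the set of representatives with $R - 1 \leq |H(\gamma g)^J| < R$.

(1) If $\gamma \in \Gamma_R$, then $|H(\gamma g)| \leq CR^2$ by Theorem \ref{thm:instability}. So $\Gamma_R$ has at most $\exp(CR^6)$ elements by Proposition \ref{prop:count}. With Proposition \ref{prop:decay}, we obtain
\begin{align}\label{eq:shell}
\sum_{\gamma \in \Gamma_R} \left| \phi(\gamma g)\, e^{\pair{\lambda}{H(\gamma g)}} \right| \leq \exp\left( CR^6 + C |\re\lambda| R^2 - \eps e^{\eps R} \right).
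\end{align}
The right side is summable over $R$, uniformly for bounded $\re \lambda$. So the series converges absolutely, and its sum is entire.

For the growth, treat separately the values of $R$ above and below a large multiple of $\log(2 + |\re\lambda|)$. This gives a constant $C'$ such that, for all $R \geq 1$,
\begin{align}
C|\re\lambda| R^2 \leq \tfrac{1}{2}\eps e^{\eps R} + C' |\re \lambda| \log^2(2 + |\re\lambda|).
\end{align}
Substituting into \eqref{eq:shell} and summing gives \eqref{eq:growth}.

(2) By Proposition \ref{prop:decay}, only the sets $\Gamma_R$ with $R \leq C$ contribute, and each has at most $\exp(CR^6)$ elements.

(3) Choose $m \in \bM(\Ad)$ and $k \in K$ with $\phi(mk) \neq 0$. Choose $a$ in the center of $\bM(\Ad)$ with $\pair{\alpha_i}{H(a)} > 0$ for all $i \notin J$. Then $H(a) \in \cC \cap \cT^\circ$. We take $g = a^n m k$ and let $n \to \infty$. The constants may now depend on $m$, $a$, and $\lambda$, but not on $n$. The central character is unitary, so the term of the trivial coset has absolute value at least $c e^{-Cn}$. We will show that the sum of the other terms is smaller.

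For large $n$, the points $x = H(g) = H(m) + nH(a)$ lie in $\Omega + \cC$, where we take $\Omega$ to be a single point of $\cT^\circ$. Choose $\sigma \in W_J$ such that $\pair{\alpha_j}{\sigma H(m)} \geq 0$ for all $j \in J$. For large $n$ we have $x^+ = \sigma x = \sigma H(m) + nH(a)$. Hence, for $i \notin J$,
\begin{align}
\pair{\alpha_i}{x^+} \geq cn, \qquad (x^+, z_i) \geq cn,
\end{align}
where the second inequality uses Lemma \ref{lem:z}.

Let $\gamma \in \bB(F) w \bB(F)$ with $w \notin W_J$. Use the notation of Lemma \ref{lem:master}, and put $\Lambda = \sum_{i \notin J} \Lambda_i$ and $D = \sum_{i \notin J} d_i$. Since $\sigma w^{-1} \notin W_J$, the weight $\Lambda - \sigma w^{-1}\Lambda$ is a sum of simple roots that includes some $\alpha_i$ with $i \notin J$. Therefore
\begin{align}
D = \pair{\Lambda}{x^+ - y} \geq \pair{\Lambda}{x^+ - wx} = \pair{\Lambda - \sigma w^{-1}\Lambda}{x^+} \geq cn .
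\end{align}
For large $n$, \eqref{eq:master} now gives $|y^J|^2 \geq cnD$, and so $|y^J| \geq cn$. By \eqref{eq:yJ}, both $|x|$ and $|y|$ are at most $C|y^J|^2$.

Thus the nontrivial cosets occur only in the sets $\Gamma_R$ with $R \geq cn$. Proposition \ref{prop:count} applies, so their contribution satisfies \eqref{eq:shell} with constants independent of $n$. Their total is $O(e^{-An})$ for every $A$. Hence $E(\phi,\lambda,g) \neq 0$ for large $n$.
\end{proof}

\section{Some remarks when $J$ is not maximal}

Suppose now that $L = J \cup \{i\}$ is of finite type for some $i \notin J$. Theorem \ref{thm:norm} still holds. However, $z_i = (\alpha_i^\vee)_J$ now has positive norm, so the theorem no longer prevents $H(\gamma g)$ from escaping along $-z_i$ while $H(\gamma g)^J$ stays bounded. We show that this really happens.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
We work in the reductive group $\bM_L$. Let $\bV = \bN \cap \bM_L$, and let $\bV^-$ be the opposite unipotent subgroup. Let $\bM_L(\Ad)^1$ be the common kernel of the absolute values of the rational characters of $\bM_L$.

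Fix a finite place $v$, an element $b \in F_v$ with $|b|_v > 1$, and a positive multiple $\mu \in Y$ of $z_i$. Put $a = \mu(b)$. This element is central in $\bM(\Ad)$, and it lies in $\bM_L(\Ad)^1$ because $z_i \in \fa^L$. Since $(z_i,z_i) > 0$, we have $\pair{\alpha_i}{\mu} > 0$. So conjugation by $a$ contracts $\bV^-(F_v)$. Let $\cI$ be the standard Iwahori subgroup of $\bM_L(F_v)$. The Iwahori factorization with respect to $\bV$, $\bM$, and $\bV^-$ gives
\begin{align}\label{eq:absorb}
\cI a^{-n} \subset \bV(F_v)\, a^{-n} K_v \quad \text{for } n \geq 0.
\end{align}

Choose $m \in \bM(\Ad)$ with $\phi(m) \neq 0$. After multiplying $m$ by a central element, as in the proof of Theorem \ref{thm:main}(3), we may assume that $H(m) \in \cT^\circ$. Let $O'$ be an open neighborhood of $1$ in the points of $\bM_L$ over the adeles away from $v$. We take it so small that, for $o \in O'$, we have $|\phi(mo)| \geq |\phi(m)|/2$ and $H(mo)$ stays in a compact subset of $\cT^\circ$. Put $O = m \cI O'$, which is open in $\bM_L(\Ad)$.

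The space $\bM_L(F) \backslash \bM_L(\Ad)^1 m$ carries a finite measure that is invariant under right translation by $a$. The image of $O \cap \bM_L(\Ad)^1 m$ has positive measure. By the Poincar\'e recurrence theorem, there is $g \in O$ such that $g a^n \in \bM_L(F)\, O$ for infinitely many $n > 0$. Note that $H(g) \in \cT^\circ$.

For each such $n$, choose $\gamma_n \in \bM_L(F)$ with $\gamma_n g \in O a^{-n}$. By \eqref{eq:absorb}, we have $\gamma_n g \in \bN(\Ad)\, a^{-n} m o_n K$ for some $o_n \in O'$. Therefore
\begin{align}
|\phi(\gamma_n g)| \geq |\phi(m)|/2, \qquad H(\gamma_n g) = -n \log|b|_v \cdot \mu + O(1).
\end{align}
Since $\lambda$ vanishes on $\fa^J$, the number $\pair{\lambda}{\mu}$ is a positive multiple of $\pair{\lambda}{\alpha_i^\vee}$. If its real part is negative, then the terms indexed by the $\gamma_n$ tend to infinity in absolute value.
\end{proof}

When $J$ is not maximal, some of the $z_i$ may still have nonpositive norm. It is then natural to expect convergence on a set larger than the Godement range.

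\begin{Question}
For an arbitrary $J$ of finite type, what is the exact domain of absolute convergence of \eqref{eq:series}?
\end{Question}

\noindent The length function and Lemma \ref{lem:cell} make sense for any generalized Cartan matrix, but Theorem \ref{thm:norm} needs the invariant form.

\begin{Question}
Does Theorem \ref{thm:main} hold when $\bG$ is not symmetrizable?
\end{Question}

\end{document}
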